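\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{ytableau}
\ytableausetup{centertableaux,boxsize=1.2em}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bl}{{\boldsymbol{l}}}
\newcommand{\bm}{{\boldsymbol{m}}}
\newcommand{\bn}{{\boldsymbol{n}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\sgn}{sgn}

\title[The MSW Formula without Diagonal Constancy]
{Maesaka--Seki--Watanabe's Formula for Schur Multiple Harmonic Sums without Diagonal Constancy}
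\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamamoto extended the formula of Maesaka, Seki and Watanabe to Schur multiple harmonic sums
whose index is constant along diagonals. We treat arbitrary indices.
For an index with $r$ boxes and weight at least $4r-8$, we show that the Schur sum is exactly
a rational combination of Riemann sums with Yamamoto's summand, over regions defined by
inequalities between the variables. We prove that this fails without a condition on the weight.
We also give an explicit formula, valid for every index, in which some of the inequalities are
replaced by hypergeometric probabilities.
\end{abstract}

\maketitle

\section{Introduction}
Let $D$ be a skew Young diagram, with boxes $c=(i,j)$ in row $i$ and column $j$.
An \emph{index} on $D$ is a family $\bk=(k_c)_{c\in D}$ of positive integers.
Its \emph{weight} is $w=\sum_c k_c$ and its \emph{depth} is $r=\#D$.
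For an integer $N>0$, the \emph{Schur multiple harmonic sum} of
Nakasuji--Phuksuwan--Yamasaki \cite{NPY} is
\[\zeta_{<N}(\bk)\coloneqq\sum_{(m_c)\in\SSYT_{<N}(D)}\prod_{c\in D}\frac{1}{m_c^{k_c}},\]
where $\SSYT_{<N}(D)$ consists of the fillings of $D$ by integers $0<m_c<N$ which increase weakly
along rows and strictly down columns. A column gives the multiple harmonic sum
$\zeta_{<N}(k_1,\ldots,k_r)$, and a row gives the star sum $\zeta^\star_{<N}(k_1,\ldots,k_r)$.

Attach to each box $c$ variables $n_{c,1},\ldots,n_{c,k_c}$ running from $1$ to $N-1$, and put
\[\omega_N(\bn)\coloneqq\prod_{c\in D}\frac{1}{(N-n_{c,1})\,n_{c,2}\cdots n_{c,k_c}}.\]
For a column with boxes $1,\ldots,r$, Maesaka--Seki--Watanabe \cite[Theorem 1.3]{MSW} proved
the \emph{MSW formula}
\begin{equation}\label{eq:MSW}
\zeta_{<N}(k_1,\ldots,k_r)=
\sum_{\substack{0<n_{i,1}\le\cdots\le n_{i,k_i}<N\ (1\le i\le r)\\ n_{i,k_i}<n_{i+1,1}\ (1\le i<r)}}
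\omega_N(\bn).
\end{equation}
It identifies a truncated multiple zeta series with a Riemann sum for its iterated integral.
Yamamoto extended it to \emph{diagonally constant} indices, those for which $k_{(i,j)}$ is a
function of $i-j$. His result is the finite form of an integral expression due to
Hirose--Murahara--Onozuka \cite{HMO}.

\begin{thm}[{\cite[Theorem 3.6]{Y}}]\label{thm:Y}
If $\bk$ is diagonally constant, then $\zeta_{<N}(\bk)$ is the sum of $\omega_N(\bn)$ over all $\bn$ with
\[n_{c,l}\le n_{c,l+1}<n_{(i+1,j+1),l},\qquad n_{(i,j-1),1}\le n_{c,k_c}<n_{(i+1,j),1}\]
for $c=(i,j)\in D$. Each inequality is imposed when both of its variables exist.
\end{thm}

Since then, Tsuruta \cite{T} has found a $q$-analogue of this theorem, applied further in \cite{TT},
and Fan--Lin--Yu \cite{FLY} have found an analogue for cyclic diagrams.
A polylogarithmic version of \eqref{eq:MSW} is due to Hirose--Matsusaka--Seki \cite{HMS}.
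All the formulas of Schur type in these works assume diagonal constancy.

The aim of this article is to remove that assumption while keeping the summand $\omega_N$.
We call $W\colon\Z^w\to\C$ an \emph{order function} if $W(\bn)$ depends only on the signs
($+$, $0$ or $-$) of the differences of the coordinates of $\bn$.
By an \emph{order formula} for $\bk$ we mean an identity
\begin{equation}\label{eq:order}
\zeta_{<N}(\bk)=\sum_{\bn\in[1,N-1]^w}W(\bn)\,\omega_N(\bn)\qquad\text{for all }N>0,
\end{equation}
with an order function $W$ independent of $N$. Theorem \ref{thm:Y} is an order formula in which $W$
takes the values $0$ and $1$. One does not get an order formula by expanding $\zeta_{<N}(\bk)$
into multiple harmonic sums and applying \eqref{eq:MSW}, because a term of depth $s<r$ yields only $s$
factors $1/(N-n)$.

In \S2 we prove our main result (Theorem \ref{thm:main}):
\emph{every index with $w\ge 4r-8$, on every skew diagram, has an order formula with rational $W$.}
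This covers all indices whose entries are at least $4$, and all but finitely many indices on any
given diagram.

In \S3 we ask whether the condition on the weight can be dropped, and show that it cannot.
There is an index on the $2\times2$ square which has no order formula with integral $W$, so that no
region defined by inequalities between the variables works for it. Moreover, infinitely many indices
have no order formula at all (Theorem \ref{thm:no order}). For formulas of the kind constructed in \S2,
diagonal constancy is necessary and sufficient when $w=r+1$, and there are exceptions with $w=5r/4$
and $r$ arbitrarily large (Theorem \ref{thm:not V}). We have not determined the best constant
between $5/4$ and $4$.

Finally, in \S4 we go beyond order functions and obtain an explicit formula with no hypothesis on
the index (Theorem \ref{thm:all}). Its only additional ingredient is the tail of a hypergeometric
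distribution, which occurs at the $2\times2$ squares of $D$.

\subsection*{Notation}
We write $[m,n]$ for the set of integers from $m$ to $n$. The symbol $\one(P)$ is $1$ if $P$ holds and
$0$ otherwise. An \emph{ordinary index} is a tuple $\bl=(l_1,\ldots,l_s)$ of positive integers, viewed
as an index on a column. The sequences $(\zeta_{<N}(\bk))_{N>0}$ and $(\zeta^\star_{<N}(\bl))_{N>0}$
are denoted by $Z(\bk)$ and $Z^\star(\bl)$. Sequences are added and multiplied termwise.

\section{MSW formula in weight at least $4r-8$}

\begin{defn}
For $1\le r\le w$, let $V_{w,r}$ be the $\Q$-span of the products $Z(\bl_1)\cdots Z(\bl_t)$, where
$t\ge1$ and $\bl_1,\ldots,\bl_t$ are ordinary indices of total weight $w$ and total depth exactly $r$.
\end{defn}

Applying \eqref{eq:MSW} to each factor turns such a product into a sum over $w$ variables subject to
inequalities, with $r$ factors $1/(N-n)$ and $w-r$ factors $1/n$. Hence an index $\bk$ of weight $w$ and
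depth $r$ has an order formula with rational $W$ as soon as $Z(\bk)\in V_{w,r}$.

Each of these products is the Schur sum of a diagonally constant index on a disjoint union of columns.
Conversely, if $\bk$ is diagonally constant, the Jacobi--Trudi formula (\cite{NPY}, see also \cite{BC})
writes $Z(\bk)$ as a determinant of multiple harmonic sums whose non-zero terms have total weight $w$
and total depth $r$. Thus $V_{w,r}$ is also the span of the sums in Theorem \ref{thm:Y} of weight $w$
and depth $r$.

Our main theorem is as follows.

\begin{thm}\label{thm:main}
Let $1\le r\le w$ and $w\ge 4r-8$.
\begin{enumerate}
\item For every ordinary index $\bl$ of weight $w$ and depth $s\le r$, both $Z(\bl)$ and
$Z^\star(\bl)$ belong to $V_{w,r}$.
\item For every index $\bk$ of weight $w$ on a skew diagram with $r$ boxes, we have $Z(\bk)\in V_{w,r}$.
In particular, $\bk$ has an order formula \eqref{eq:order} with rational $W$.
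\end{enumerate}
\end{thm}

\begin{ex}
An instance of (1) with $(w,r)=(4,3)$ is
\begin{align*}
2Z(2,2)={}&Z(1)Z(1,2)+Z(1)Z(2,1)-Z(2)Z(1,1)\\
&-Z(1,1,2)-Z(1,2,1)-Z(2,1,1).
\end{align*}
\end{ex}

For the proof we encode indices by monomials. Put $A_s\coloneqq\Q[x_1,\ldots,x_s]$, identify
$(l_1,\ldots,l_s)$ with $x_1^{l_1-1}\cdots x_s^{l_s-1}$, and extend $Z$ and $Z^\star$ linearly to $A_s$.
A homogeneous element of $A_s$ of degree $d$ then has weight $d+s$.
For $u\ge1$, define $\sigma_u\colon A_{s+1}\to A_s$ by
\[(\sigma_uF)(x_1,\ldots,x_s)\coloneqq\sum_{i=1}^s x_i^u\,F(x_1,\ldots,x_i,x_i,\ldots,x_s).\]
In particular $\sigma_u=0$ on $A_1$. The operator $\sigma_1$ replaces one comma of an index by a plus
sign in all possible ways. Therefore
\begin{equation}\label{eq:star}
Z^\star(F)=\sum_{j\ge0}\frac{1}{j!}Z(\sigma_1^jF).
\end{equation}

\begin{lem}\label{lem:onto}
Let $s,u\ge1$. Every homogeneous element of $A_s$ of degree $d\ge us$ is the image under $\sigma_u$ of
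a homogeneous element of $A_{s+1}$ of degree $d-u$.
\end{lem}
\begin{proof}
For a composition $\bm=(m_1,\ldots,m_n)$ of $s$ into positive parts and $G\in A_s$, put
\[G_\bm\coloneqq G(\underbrace{t_1,\ldots,t_1}_{m_1},\ldots,\underbrace{t_n,\ldots,t_n}_{m_n}).\]
Let $A_s^{(n)}$ be the space of all $G$ such that $G_\bm=0$ whenever $\bm$ has fewer than $n$ parts.
This is a decreasing filtration with $A_s^{(1)}=A_s$ and $A_s^{(s+1)}=0$.

If $G\in A_s^{(n)}$ and $\bm$ has $n$ parts, then $G_\bm$ vanishes at $t_j=t_{j+1}$ for each $j<n$, so it
is divisible by $\delta\coloneqq\prod_{j<n}(t_j-t_{j+1})$. We may thus define
\[\gamma(G)\coloneqq\sum_{m_1+\cdots+m_n=s}\frac{G_\bm}{\delta}\,y_1^{m_1-1}\cdots y_n^{m_n-1}
\in\Q[t_1,\ldots,t_n,y_1,\ldots,y_n].\]
The kernel of $\gamma$ is $A_s^{(n+1)}$, and its image consists of all polynomials which are homogeneous
of degree $s-n$ in $y$. To see the latter, fix $\bm$ and $P\in\Q[t_1,\ldots,t_n]$, put
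$M_j=m_1+\cdots+m_j$, and take
\[G=P(x_{M_1},\ldots,x_{M_n})\prod_{j<n}(x_{M_j}-x_{M_j+1}).\]
Then $G_\bm=\delta P$. Any other composition $\bm'$ with at most $n$ parts omits some $M_j$ ($j<n$)
from its partial sums, so $G_{\bm'}=0$.

For $F\in A_{s+1}$, the definition of $\sigma_u$ gives
\[(\sigma_uF)_\bm=\sum_{j=1}^n m_jt_j^u\,F_{(m_1,\ldots,m_j+1,\ldots,m_n)}.\]
Hence $\sigma_u$ maps $A_{s+1}^{(n)}$ to $A_s^{(n)}$, and on $A_{s+1}^{(n)}$ we have
\[\gamma\circ\sigma_u=E\circ\gamma,\qquad
E\coloneqq\sum_{j=1}^nT_j\frac{\partial}{\partial y_j},\qquad T_j\coloneqq t_j^u.\]
By descending induction on $n$, it suffices to show for $1\le n\le s$ that the image of $E$ contains
every monomial of degree $d-n+1$ in $t$ and degree $s-n$ in $y$.

Write such a monomial as $t_1^{a_1}\cdots t_n^{a_n}Q$, where $0\le a_j<u$ and $Q$ is a monomial in $T$
and $y$. Then
\[\deg_TQ\ge\frac{(d-n+1)-(u-1)n}{u}=\frac{d+1}{u}-n>s-n=\deg_yQ.\]
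The operators $E$, $\sum_jy_j\,\partial/\partial T_j$ and $H=\deg_T-\deg_y$ form an
$\mathfrak{sl}_2$-triple on each homogeneous part of $\Q[T,y]$. In a finite-dimensional representation
of $\mathfrak{sl}_2$, every eigenvector of $H$ with positive eigenvalue lies in the image of $E$.
This applies to $Q$, and $E$ commutes with multiplication by the $t_j$.
\end{proof}

\begin{rem}
For $u=1$, the lemma is the classical fact that the inclusion matrix between two consecutive levels of
a Boolean lattice has full rank. The use of $\mathfrak{sl}_2$ for such statements is also classical;
see Proctor \cite{P}. We shall need both $u=1$ and $u=2$.
\end{rem}

Let $e_i$ and $p_u$ denote the elementary symmetric polynomials and the power sums in the variables of
the ring under consideration, with $e_0=1$ and $e_{-1}=0$. The next lemma is the key step.

\begin{lem}\label{lem:split}
Every homogeneous $F\in A_s$ of weight $w\ge4(s-1)$ can be written as
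\begin{equation}\label{eq:split}
F=K+\sum_{u=1}^sp_uG_u,\qquad \sigma_1K=0,
\end{equation}
where $K,G_u\in A_s$ are homogeneous of weights $w$ and $w-u$, respectively.
\end{lem}
\begin{proof}
For $s=1$, take $K=F$. Let $s\ge2$, and let $d=w-s\ge3s-4$ be the degree of $F$.
Starting from $F_0=F$, we choose $F_i\in A_s$ of degree $d-i$ such that
\[\sigma_2F_{i+1}=\sigma_1F_i\qquad(0\le i\le s-1).\]
Lemma \ref{lem:onto} allows this, since $\sigma_1F_i\in A_{s-1}$ has degree $d-i+1\ge2(s-1)$.
Repeating the variable $x_j$ changes $e_i$ into $e_i+x_je_{i-1}$. Hence
\[\sigma_1(e_iF_i)=e_i\,\sigma_1F_i+e_{i-1}\,\sigma_2F_i.\]
If we put $K=\sum_{i=0}^s(-1)^ie_iF_i$, the sum for $\sigma_1K$ therefore telescopes to
$(-1)^se_s\,\sigma_1F_s$. This is zero, because $e_s=0$ in $A_{s-1}$.
Finally, $F-K$ belongs to the homogeneous ideal $(e_1,\ldots,e_s)$ of $A_s$, which equals
$(p_1,\ldots,p_s)$ by Newton's identities.
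\end{proof}

We also need two special cases of Theorem \ref{thm:main} (1) which hold in every weight.

\begin{lem}\label{lem:easy}
\begin{enumerate}
\item If $\bl$ has weight $w$ and depth $s$, then $Z(\bl),Z^\star(\bl)\in V_{w,s}$.
\item If $1\le j\le u$, then $Z(u)\in V_{u,j}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because indices on a row or a column are diagonally constant.
For (2), write $u=u_1+\cdots+u_j$ with $u_i\ge1$, and put $\xi_m=\sum_iz_im^{-u_i}$ with
indeterminates $z_i$. The power sum $p_j(\xi_1,\ldots,\xi_{N-1})$ is a linear combination, with
coefficients independent of $N$, of products $e_{i_1}\cdots e_{i_t}$ with $i_1+\cdots+i_t=j$.
Comparing the coefficients of $z_1\cdots z_j$, we get $j!\,Z(u)\in V_{u,j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove (1) for all pairs $(w,r)$ satisfying the hypothesis at once, by induction on $r-s$.
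The case $s=r$ is Lemma \ref{lem:easy} (1).
Let $s<r$, and let $F\in A_s$ be homogeneous of weight $w$.
Since $w\ge4r-8\ge4(s-1)$, we have a decomposition \eqref{eq:split}. We treat its terms separately.

As $w\ge\max(r,4r-8)\ge2r-2\ge2s$, Lemma \ref{lem:onto} gives $L\in A_{s+1}$ of weight $w$ with
$\sigma_1L=K$. From \eqref{eq:star} and $\sigma_1K=0$ we obtain
\[Z(K)=Z^\star(K)=Z^\star(L)-Z(L).\]
This belongs to $V_{w,r}$ by the induction hypothesis.

Next let $\iota_u\colon A_s\to A_{s+1}$ be the linear map which inserts a new entry $u$ into an index in
all $s+1$ possible places. The harmonic product formulas read
\begin{align*}
Z(p_uG_u)&=Z(u)Z(G_u)-Z(\iota_uG_u),\\
Z^\star(p_uG_u)&=-Z(u)Z^\star(G_u)+Z^\star(\iota_uG_u).
\end{align*}
The terms containing $\iota_uG_u$ belong to $V_{w,r}$ by the induction hypothesis.
For the products there are two cases.
If $u\ge r-s$, Lemma \ref{lem:easy} gives $Z(u)\in V_{u,r-s}$ and $Z(G_u),Z^\star(G_u)\in V_{w-u,s}$.
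If $u<r-s$, then $Z(u)\in V_{u,u}$. In this case the pair $(w-u,r-u)$ satisfies the hypothesis of the
theorem and $0<(r-u)-s<r-s$, so $Z(G_u),Z^\star(G_u)\in V_{w-u,r-u}$ by induction.
In both cases the products belong to $V_{w,r}$. This proves (1).

Sorting the tableaux by the relative order of their entries writes $Z(\bk)$ as a finite sum of
sequences $Z(\bl)$ of weight $w$ and depth at most $r$. Hence (2) follows from (1).
\end{proof}

\begin{rem}
The proof is constructive, but the resulting $W$ may take negative values.
The last step applies to any sum of $m_1^{-k_1}\cdots m_r^{-k_r}$ over a subset of $[1,N-1]^r$ defined by
inequalities between the variables. In particular, (2) also holds for the cyclic Schur sums of
\cite{FLY} with arbitrary exponents.
\end{rem}

\section{Obstructions in small weight}

The smallest indices which are not diagonally constant are
\[\bk_0=\begin{ytableau}1&1\\1&2\end{ytableau}\,,\qquad
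\bk_0'=\begin{ytableau}2&1\\1&1\end{ytableau}\,.\]
We prove two theorems. The first concerns the spaces $V_{w,r}$, and the second concerns arbitrary
order formulas.

\begin{thm}\label{thm:not V}
\begin{enumerate}
\item Let $\bk$ be an index of depth $r$ and weight $r+1$. Then $Z(\bk)\in V_{r+1,r}$ if and only if
$\bk$ is diagonally constant.
\item If $\bk$ is a disjoint union of $n\ge1$ copies of $\bk_0$, then $Z(\bk)\notin V_{5n,4n}$.
\end{enumerate}
\end{thm}

By (1), the relation $Z(\bk)\in V_{w,r}$ holds for all indices on $D$ exactly when $D$ contains no
$2\times2$ square.

\begin{thm}\label{thm:no order}
\begin{enumerate}
\item The index $\bk_0$ has no order formula with integer-valued $W$.
\item For every odd $r\ge7$, some index of depth $r$ and weight $r+1$ on a connected diagram has no
order formula, even with complex-valued $W$.
\end{enumerate}
\end{thm}

Let $\fH$ be the $\Q$-vector space with the ordinary indices, including the empty one, as a basis.
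With the harmonic product $*$ and the deconcatenation coproduct, it is the Hopf algebra of
quasi-symmetric functions \cite{H}, and $Z$ is a ring homomorphism on it.
We use the fact that the sequences $Z(\bl)$ are linearly independent over the rational functions
of $N$; see Ablinger--Schneider \cite{AS}.
In particular, $V_{w,r}$ may be regarded as a subspace of $\fH$, and every index $\bk$ on a skew diagram
determines a unique $\langle\bk\rangle\in\fH$ with $Z(\bk)=Z(\langle\bk\rangle)$. For instance,
\begin{equation}\label{eq:k0}
\langle\bk_0\rangle=2(1,1,1,2)+(2,1,2)+(1,2,2)+(1,1,3)+(2,3).
\end{equation}

We call $I\subset D$ an \emph{ideal} if it is downward closed for the coordinatewise order.
The coproduct of $\langle\bk\rangle$ is
$\sum_I\langle\bk|_I\rangle\otimes\langle\bk|_{D\setminus I}\rangle$, where $I$ runs over the ideals.

\begin{proof}[Proof of Theorem \ref{thm:not V}]
Define a linear form $f$ on $\fH$ by
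\begin{gather*}
f(2,3)=2,\qquad f(3,2)=-2,\\
f(1,2,2)=f(3,1,1)=1,\qquad f(2,2,1)=f(1,1,3)=-1,
\end{gather*}
and $f=0$ on all other indices. We claim that $f$ kills every harmonic product of two non-empty indices.
Reversal of indices preserves $*$ and changes the sign of $f$, so this is clear when both factors are
palindromes. Up to reversal, four products of weight $5$ remain. Modulo indices of depth $4$, they are
\begin{align*}
(1)*(1,3)&\equiv2(1,1,3)+(1,3,1)+(2,3)+(1,4),\\
(1)*(1,1,2)&\equiv(2,1,2)+(1,2,2)+(1,1,3),\\
(2)*(1,2)&\equiv(2,1,2)+2(1,2,2)+(3,2)+(1,4),\\
(1,1)*(1,2)&\equiv(2,1,2)+(2,2,1)+(1,2,2)+(1,3,1)+2(1,1,3)+(2,3),
\end{align*}
and $f$ vanishes on each. Consequently $f$ kills $V_{5,4}$ and $V_{5,5}$.
On the other hand, $f\langle\bk_0\rangle=2$ by \eqref{eq:k0}, and $f\langle\bk_0'\rangle=-2$ by reversal.

(1) Only the necessity remains to be shown, and we may assume $r\ge4$.
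For $a,b\ge0$ with $a+b=r-4$, let $g_a$ be the linear form sending $(\{1\}^a,\bl,\{1\}^b)$ to $f(\bl)$
and the indices not of this form to $0$. For $\bk$ of depth $r$ and weight $r+1$, we have
\[g_a\langle\bk\rangle=\sum_{I\subset I'}\nu(I)\,\nu(D\setminus I')\,f\langle\bk|_{I'\setminus I}\rangle.\]
Here $I\subset I'$ run over the ideals of sizes $a$ and $a+4$ such that $I'\setminus I$ contains the box
$c=(i,j)$ with entry $2$, and $\nu>0$ denotes the number of standard tableaux.
The index $\bk|_{I'\setminus I}$ is diagonally constant, and so contributes zero, unless it is $\bk_0$ or
$\bk_0'$. In particular $g_a$ kills $V_{r+1,r}$.

Suppose that $\bk$ is not diagonally constant. If $(i-1,j-1)\in D$, let $a+4$ be the size of the ideal
generated by $c$. Then $I'$ must be this ideal, so $\bk_0$ occurs in the sum and $\bk_0'$ does not.
If $(i-1,j-1)\notin D$, then $(i+1,j+1)\in D$, and we let $a+4$ be the size of the ideal generated by
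$(i+1,j+1)$. Now $\bk_0'$ occurs and $\bk_0$ does not. In either case $g_a\langle\bk\rangle\ne0$.

(2) Let $f_n$ be the $n$-th convolution power of $f$. Its value on a diagonally constant index of
weight $5n$ and depth $4n$ is a sum over decompositions of the diagram into $n$ skew pieces of weight $5$.
Some piece has at least four boxes, and $f$ vanishes on it. Thus $f_n$ kills $V_{5n,4n}$.
Since the coproduct is multiplicative and $f$ kills the unit and all non-trivial products, we have
$f_n(\langle\bk_0\rangle^{*n})=n!\,(f\langle\bk_0\rangle)^n\ne0$.
\end{proof}

To prove Theorem \ref{thm:no order}, we describe all sums which can occur in \eqref{eq:order} when
$w=r+1$. After replacing each variable $n$ by $N-n$, exactly one factor of the summand has the form
$1/(N-n)$. For $\bl=(l_1,\ldots,l_s)$, define sequences in $N$ by
\begin{align*}
S_i(\bl)&\coloneqq\sum_{0<m_1<\cdots<m_i<n<m_{i+1}<\cdots<m_s<N}
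\frac{1}{(N-n)\,m_1^{l_1}\cdots m_s^{l_s}}&&(0\le i\le s),\\
S_i'(\bl)&\coloneqq\sum_{0<m_1<\cdots<m_s<N}
\frac{1}{(N-m_i)\,m_1^{l_1}\cdots m_s^{l_s}}&&(1\le i\le s).
\end{align*}
The right-hand side of \eqref{eq:order} is then a linear combination of these sequences with $\bl$ of
weight $w-1$, and the coefficients are sums of values of $W$.

By the linear independence recalled above, the sum $\mathcal R\coloneqq\sum_{j\ge0}N^{-j}Z(\fH)$ is direct.
Taking the component $j=0$ defines a ring homomorphism $\pi\colon\mathcal R\to\fH$.
We denote the shuffle product of indices by $\sh$.

\begin{lem}\label{lem:S}
The sequences $S_i(\bl)$ and $S_i'(\bl)$ belong to $\mathcal R$. We have $\pi(S_i'(\bl))=0$, and
$\pi(S_i(\bl))$ is a $\Z$-linear combination of elements $(\bl'\sh(1))*\bl''$, where $\bl'$ and $\bl''$
are possibly empty indices whose total weight is that of $\bl$.
\end{lem}
\begin{proof}
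We use induction on the weight of $\bl$. Partial fractions give
\begin{align*}
S_i'(\bl)={}&N^{-l_i}S_{i-1}(l_1,\ldots,l_{i-1},l_{i+1},\ldots,l_s)\\
&+\sum_{j=1}^{l_i}N^{-(l_i+1-j)}Z(l_1,\ldots,l_{i-1},j,l_{i+1},\ldots,l_s),
\end{align*}
which proves the assertions about $S_i'(\bl)$.

For $S_i(\bl)$ we use a second induction, on $s-i$. Put
$\mathrm{Li}_\bl(t)=\sum_{0<m_1<\cdots<m_s}t^{m_s}\prod_jm_j^{-l_j}$, which is $1$ for the empty index.
Then $S_s(\bl)$ is the sum of the coefficients of $t^M$, $M<N$, in
$\mathrm{Li}_\bl(t)\mathrm{Li}_1(t)=\mathrm{Li}_{\bl\sh(1)}(t)$. Hence $S_s(\bl)=Z(\bl\sh(1))$.
For $i<s$, expand the product
\[S_i(l_1,\ldots,l_i)\,Z(l_{i+1},\ldots,l_s)\]
according to the relative order of all variables. The term $S_i(\bl)$ occurs once.
Every other term is of type $S'$, or is of type $S$ with fewer than $s-i$ variables above $n$.
The induction hypothesis applies to these.
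\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no order}]
Let $\mathcal L_w$ be the space of motivic multiple zeta values of weight $w$ modulo products
\cite{B1,B2}, and let $\psi\colon\mathcal L_w\to\Q$ be linear. For $\bl$ of weight $w$, let
$\lambda(\bl)$ be the value of $\psi$ on the harmonic regularization of $\zm(\bl)$ with $\zm(1)=0$.
Then $\lambda$ kills all non-trivial harmonic products.

Motivic multiple zeta values satisfy the regularized double shuffle relations of \cite{IKZ};
see \cite{B2}. These imply that the harmonic and shuffle regularizations agree modulo products, except on
the index $(\{1\}^w)$, where they are $(-1)^{w-1}\zm(w)/w$ and $0$, respectively.
The shuffle regularization kills $\bl'\sh(1)$. Hence $\lambda(\bl'\sh(1))$ equals
$(-1)^{w-1}\psi(\zm(w))$ for $\bl'=(\{1\}^{w-1})$, and is zero for all other $\bl'$ of weight $w-1$.

Suppose that an index $\bk$ of weight $w$ and depth $w-1$ has an order formula with $W$ taking values in
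a subring $R\subset\C$. Applying $\lambda\circ\pi$, extended $\C$-linearly, and using
Lemma \ref{lem:S}, we find
\begin{equation}\label{eq:criterion}
\lambda\langle\bk\rangle\in R\cdot\psi(\zm(w)).
\end{equation}

(1) The space $\mathcal L_5$ has the basis $\zm(5)$, so we may take $\psi(\zm(5))=1$.
The standard evaluations in weight $5$, which follow from the double shuffle relations, give
\begin{gather*}
\lambda(1,1,1,2)=1,\qquad\lambda(2,1,2)=\tfrac92,\qquad\lambda(1,1,3)=2,\\
\lambda(1,2,2)=\lambda(2,3)=-\tfrac{11}2.
\end{gather*}
By \eqref{eq:k0} we get $\lambda\langle\bk_0\rangle=-5/2$. This contradicts \eqref{eq:criterion} for $R=\Z$.

(2) Now $w=r+1\ge8$ is even, so $\zm(w)=0$ in $\mathcal L_w$. By a theorem of Ihara--Takao and Goncharov
(see \cite{B2}), the double zeta values span a subspace of $\mathcal L_w$ of dimension
$\lfloor(w-2)/6\rfloor>0$. We choose $\psi$ so that the numbers $\lambda_a\coloneqq\lambda(a,w-a)$,
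$1\le a<w$, are not all zero.

For a partition $\mu$ of $r$, rotate its diagram by $180$ degrees, put $2$ in the lower right box and
$1$ in all other boxes, and call this index $\bk_\mu$. The lower right box carries the largest entry of
every tableau. Hence $\langle\bk_\mu\rangle=\Lambda(s_\mu)$, where $s_\mu\in\fH$ is the Schur function
and the linear map $\Lambda$ adds $1$ to the last entry of an index.

Assume that every $\bk_\mu$ has an order formula. By \eqref{eq:criterion}, the form $\lambda\circ\Lambda$
then kills all symmetric functions of degree $r$. Applying it to $(a)*(r-a)$, we obtain
\[\lambda_a+\lambda_{r-a}=0\qquad(1\le a<r).\]
We also have $\lambda_{a+1}+\lambda_{r-a}=0$, because $\lambda$ kills $(a+1)*(r-a)$.
Thus $\lambda_1=\cdots=\lambda_r$, and the common value is zero. This contradicts the choice of $\psi$.
\end{proof}

\section{A formula for every index}

By Theorem \ref{thm:no order}, a formula with the summand $\omega_N$ which covers all indices must
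involve more than order functions. One further function suffices.

Fix $N>1$. For $b,a,a'\in[1,N-1]$, put $\chi(b)\coloneqq1$, $\chi(b;a)\coloneqq\one(b<a)$ and
\[\chi(b;a,a')\coloneqq\binom{N-1}{a'-1}^{-1}\sum_{h\ge b}\binom{a-1}{h}\binom{N-a}{a'-1-h}.\]
These have a common description. Choose subsets of $[1,N-1]$ of sizes $a_1-1,\ldots,a_t-1$ uniformly
and independently, where $0\le t\le2$. Then $\chi(b;a_1,\ldots,a_t)$ is the probability that their
intersection has at least $b$ elements, the intersection being $[1,N-1]$ when $t=0$.

\begin{defn}
For a box $c=(i,j)$, put $c^\uparrow=(i-1,j)$ and $c^\rightarrow=(i,j+1)$.
Let $\Phi(D)$ be the set of maps $\phi\colon D\to\Z^2$ such that, for each $c$, either
$\phi(c)=c^\uparrow$ (which may lie outside $D$) or $\phi(c)=c^\rightarrow\in D$.
Let $\sgn(\phi)$ be $-1$ raised to the number of boxes of the second kind.
With $a_c\coloneqq n_{c,1}$ and $b_c\coloneqq n_{c,k_c}$, we define
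\[W_N(\bn)\coloneqq\sum_{\phi\in\Phi(D)}\sgn(\phi)\prod_{e\in D}
\chi\bigl(b_e;(a_c)_{c\in\phi^{-1}(e)}\bigr).\]
\end{defn}

Each $\phi^{-1}(e)$ has at most two elements, so this makes sense.
As a function of the $a_c$ and $b_c$, it does not depend on $\bk$.

\begin{thm}\label{thm:all}
For every index $\bk$ on a skew diagram $D$ and every $N>1$, we have
\begin{equation}\label{eq:all}
\zeta_{<N}(\bk)=\sum_{0<n_{c,1}\le\cdots\le n_{c,k_c}<N\ (c\in D)}W_N(\bn)\,\omega_N(\bn).
\end{equation}
\end{thm}

\begin{ex}
If $D$ has no $2\times2$ square, then $W_N$ is the product of the factors $\one(b_{c^\uparrow}<a_c)$ and
$\one(a_c\le b_{c^\rightarrow})$ over the adjacent pairs of boxes. In this case \eqref{eq:all} is
literally Theorem \ref{thm:Y}. For the $2\times2$ square,
\[W_N=\bigl(\one(b_{12}<a_{22})-\chi(b_{12};a_{11},a_{22})\bigr)
\bigl(\one(b_{11}<a_{21})-\one(b_{22}<a_{21})\bigr).\]
When $\bk=\bk_0$ and $N=4$, both sides of \eqref{eq:all} are $59/216$.
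\end{ex}

The proof uses the connector of \cite{MSW}, in the normalization of \cite{Y}:
\[C_N(m,n)\coloneqq\binom{n}{m}\biggm/\binom{N-1}{m}\qquad(0\le m,n<N).\]
In \cite{Y}, determinants of connectors transport a whole diagonal at once, which is why the exponents on
that diagonal must agree. We instead treat each box separately, by Lagrange interpolation.
For $m,a,b\in[1,N-1]$, put
\[\alpha_m(a)\coloneqq\one(a\le m)\prod_{\substack{1\le i\le m\\ i\ne a}}\frac{N-i}{a-i},\qquad
\beta_m(b)\coloneqq\binom{b-1}{m-1}\biggm/\binom{N-1}{m}.\]
Pascal's rule gives
\begin{equation}\label{eq:beta}
\sum_{b=1}^n\beta_m(b)=C_N(m,n),\qquad\frac{C_N(m,b)}{b}=\frac{\beta_m(b)}{m}.
\end{equation}

\begin{lem}\label{lem:ab}
\begin{enumerate}
\item For $k\ge1$ and $a,b\in[1,N-1]$,
\[\sum_{a=n_1\le\cdots\le n_k=b}\frac{1}{(N-n_1)n_2\cdots n_k}
=\sum_{m=1}^{N-1}\frac{\alpha_m(a)\beta_m(b)}{m^k}.\]
\item For $0\le t\le2$ and $m,a_1,\ldots,a_t\in[1,N-1]$,
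\[\sum_{b=1}^{N-1}\beta_m(b)\chi(b;a_1,\ldots,a_t)=\prod_{i=1}^tC_N(m,a_i-1).\]
\item For $0\le m'<N$ and $0<m<N$,
\[\sum_{a=1}^{N-1}\alpha_m(a)C_N(m',a-1)=\one(m'<m).\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) From the definitions,
\[\frac{\alpha_m(a)\beta_m(b)}{m}=\frac{(-1)^{m-a}}{N-a}\binom{m-1}{a-1}\binom{b-1}{m-1}.\]
By binomial inversion, the sum over $m$ is $\one(a=b)/(N-a)$. This is the case $k=1$.
The operation $g(b)\mapsto b^{-1}\sum_{b'\le b}g(b')$ raises $k$ by one on the left-hand side, and by
\eqref{eq:beta} it does the same on the right-hand side.

(2) Let $X$ be the random intersection which defines $\chi$. By \eqref{eq:beta}, the left-hand side is the
expectation of $C_N(m,\#X)$. This is the probability that a further independent uniform $m$-element subset
is contained in $X$. If we choose that subset first, the same probability is seen to be the
right-hand side.

(3) The function $a\mapsto C_N(m',a-1)$ is a polynomial of degree $m'$ with value $1$ at $a=N$.
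If $m'<m$, the assertion is Lagrange's formula for this value with the nodes $1,\ldots,m$.
If $m'\ge m$, the polynomial vanishes at all these nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Apply Lemma \ref{lem:ab} (1) to every box. The right-hand side of \eqref{eq:all} becomes
\[\sum_{\bm\in[1,N-1]^D}\Theta(\bm)\prod_{c\in D}\frac1{m_c^{k_c}},\qquad
\Theta(\bm)\coloneqq\sum_{(a_c),(b_c)}W_N\prod_{c\in D}\alpha_{m_c}(a_c)\beta_{m_c}(b_c),\]
where all $a_c$ and $b_c$ now run independently over $[1,N-1]$.
Put $m_e=0$ for $e\notin D$, and note that $C_N(0,n)=1$.
Summing first over the $b_e$ by (2), and then over the $a_c$ by (3), we obtain
\begin{align*}
\Theta(\bm)&=\sum_{\phi\in\Phi(D)}\sgn(\phi)\prod_{c\in D}
\sum_{a=1}^{N-1}\alpha_{m_c}(a)\,C_N(m_{\phi(c)},a-1)\\
&=\prod_{c\in D}\Bigl(\one(m_{c^\uparrow}<m_c)
-\one(c^\rightarrow\in D\text{ and }m_{c^\rightarrow}<m_c)\Bigr).
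\end{align*}

It remains to show that this product is $\one(\bm\in\SSYT_{<N}(D))$.
We show by induction on $p$ that the product over the boxes with $i-j\le p$ is the indicator function of
semi-standardness on those boxes. This is trivial for small $p$.
Assume that $\bm$ is semi-standard on the boxes with $i-j<p$, since otherwise both sides are zero, and let
$c=(i,j)$ with $i-j=p$. If both $c^\uparrow$ and $c^\rightarrow$ lie in $D$, then so does $e=(i-1,j+1)$,
and $m_{c^\uparrow}\le m_e<m_{c^\rightarrow}$. The factor at $c$ is therefore
$\one(m_{c^\uparrow}<m_c\le m_{c^\rightarrow})$. If a neighbor is missing, the factor is the same
indicator with the corresponding inequality omitted. These are exactly the conditions added by the
diagonal $p$, which completes the induction.
\end{proof}

\end{document}
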